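\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}[1]{\mathbf{e}\left(#1\right)}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded primes of vector-valued modular forms]{Bounded primes of vector-valued modular forms for rigid representations}
\author{Claude}
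\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $\varepsilon>0$, only finitely many irreducible representations of the modular group, of finite level, infinite image and dimension at most five, admit vector-valued modular forms that are $p$-adically bounded for a set of primes $p$ of density greater than $\varepsilon$. This is false in dimension six, but it holds for the rigid representations of any fixed dimension. In dimension three it is enough to assume that a single component is bounded.
\end{abstract}
\tableofcontents

\section{Introduction}

A modular form for a congruence subgroup of $\G=SL_2(\Z)$ with rational Fourier coefficients has bounded denominators. The expectation that this property characterizes congruence forms goes back to Atkin and Swinnerton-Dyer \cite{ASD}. Mason \cite{Mason} extended it to vector-valued modular forms, such as those arising in rational conformal field theory, and the two-dimensional case was settled in \cite{Mason,FM2}. In dimension three, Marks \cite{Marks} proved that only finitely many irreducible representations $\rho$ of finite level admit forms with bounded denominators. Here the \emph{level} is the order of $\rho(T)$, and we write
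$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Calegari, Dimitrov and Tang \cite{CDT} have since proved Mason's conjecture in every dimension, so an irreducible representation of finite level that admits such a form has congruence kernel. Guo \cite{Guo} has given a lower bound for the growth of the denominators of noncongruence forms.

These theorems do not say how many primes are responsible for the denominators. In this article we show that the finiteness found by Marks persists, and in higher dimension, when boundedness is assumed only at an arbitrarily small positive proportion of the primes.

For each prime $p$ we fix an isomorphism $\C\cong\overline{\Q}_p$, which extends the valuation $\nu_p$ to $\C$. A Fourier series is \emph{$p$-bounded} if $\nu_p$ is bounded below on its coefficients, and \emph{$p$-unbounded} otherwise. For rational coefficients this is the usual notion. A vector is $p$-bounded if all its components are. Let $\mc B(\rho)$ be the set of primes $p$ for which $\rho$ admits a nonzero $p$-bounded vector-valued modular form, which may depend on $p$, and let $\delta(\rho)$ be the upper natural density of $\mc B(\rho)$.

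If $\rho$ has finite image then $\delta(\rho)=1$, by Eisenstein's theorem on algebraic functions. There are infinitely many such $\rho$ in dimension three which are \emph{imprimitive}, that is, induced from a proper subgroup. Any finiteness theorem of the kind we seek must allow for these.

An irreducible $\rho:\G\to GL_d(\C)$ is \emph{rigid} if the dimensions of the centralizers of $\rho(S)$, $\rho(ST)$ and $\rho(T)$ add up to $d^2+2$. Every irreducible representation of dimension at most five is rigid. Our main result is

\begin{thm}\label{thm:main}
Let $\varepsilon>0$. With finitely many exceptions up to equivalence, every irreducible representation $\rho$ of $\G$ of finite level and dimension at most five with $\delta(\rho)>\varepsilon$ is imprimitive and has finite image. The same is true for the rigid representations of finite level and any fixed dimension.
\end{thm}

One cannot take $\varepsilon=0$, and one cannot replace five by six (proposition \ref{prop:sharp}). In dimension three we prove a stronger statement, in which the components are treated separately.

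\begin{thm}\label{thm:three}
Let $\varepsilon>0$, and let $\rho:\G\to GL_3(\C)$ be irreducible, with $\rho(T)$ diagonal of finite order. Suppose $\rho$ is not induced from a character of $\G_0(2)$. Unless $\rho$ lies in one of finitely many equivalence classes, depending on $\varepsilon$, there is a set of primes $p$ of density at least $1-\varepsilon$ for which every component of every nonzero vector-valued modular form for $\rho$ is $p$-unbounded.
\end{thm}

Along the way we determine $\mc B(\rho)$ for every rigid $\rho$ of level $N$, apart from the primes dividing $6N$. For $u$ prime to $6N$, let $\rho^{(u)}$ be the conjugate of $\rho$ by an automorphism of $\C$ that raises the $12N^{th}$ roots of unity to the power $u$. We call a representation \emph{unitary} if it preserves a positive definite Hermitian form.

\begin{thm}\label{thm:criterion}
Let $\rho$ be rigid of level $N$, and let $p\nmid 6N$. If $\rho^{(p^n)}$ is unitary for all $n\geq0$, then every vector-valued modular form for $\rho$ is $p$-bounded. Otherwise every nonzero one is $p$-unbounded.
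\end{thm}

The closest earlier work concerns hypergeometric series, which govern dimensions two and three. Their $p$-adic valuations were studied by Christol \cite{Christol}. Franc, Gannon and Mason \cite{FGM} showed that the bounded primes of a ${}_2F_1$ have a density, and formulas for such densities appear in \cite{FGGPT,FHN}. In those dimensions, and for large $p$, theorem \ref{thm:criterion} is essentially a combination of these results with \cite{BH}. It is conjectured in \cite{FGGPT} that large densities are rare, and this is proved there when the parameters have certain prime denominators.

Several of the ideas we use come from the theory of rigid local systems \cite{KatzRLS}. Their unitarity has been studied by means of stable bundles in \cite{Belkale,Wu}. Rigidity is used to construct Frobenius structures in \cite{Crew,EG}. Esnault and Groechenig \cite{EG} also deduce unitarity of a rigid connection from the vanishing of almost all $p$-curvatures, and connections that reduce to $\mc D$-modules are studied in \cite{EK}. The form of the $p$-curvature of a pencil of connections, in section \ref{sec:main}, is suggested by work of Etingof and Varchenko \cite{EV}.

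Section \ref{sec:background} collects the facts about vector bundles that we need. In section \ref{sec:unitary} we relate $p$-boundedness to unitarity and prove theorem \ref{thm:criterion}. In section \ref{sec:main} we show that infinitely many exceptions to theorem \ref{thm:main} would produce a whole circle of unitary representations through one of them, and that such a circle forces the image to be imprimitive and finite. Theorem \ref{thm:three} is proved in section \ref{sec:3d}. Section \ref{sec:examples} contains examples and a partial result for representations that are not rigid.

\section{Background}\label{sec:background}

We write $\e{r}=e^{2\pi ir}$, $q=\e{\tau}$, and $\{r\}$ for the fractional part of $r$. Let $\rho:\G\to GL_d(\C)$ be irreducible of level $N$. A \emph{vector-valued modular form} of weight $k\in\Z$ for $\rho$ is a holomorphic function $F:\mathbb H\to\C^d$ with $F|_k\gamma=\rho(\gamma)F$ for all $\gamma\in\G$, whose components are power series in $q^{1/N}$.

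The series $\eta^{\pm2}$ have integer coefficients, and multiplying by them twists $\rho$ by a character of order $12$. This affects neither the hypotheses nor the conclusions of theorems \ref{thm:main} and \ref{thm:criterion}. Except in section \ref{sec:3d}, we therefore assume $\rho(-I)=I$. The weights are then even. After multiplying by a monomial in $E_4,E_6,\Delta^{-1}$, which is a unit of $\Z((q))$, we may work with forms of weight zero that are meromorphic at the cusp.

Let $M$ be a multiple of $12$ and of $N$. Let $X_M$ be the root stack over $\Z[1/M]$ obtained from the projective $j$-line by giving the points $1728,0,\infty$ the orders $2,3,M$. After adjoining the $M^{th}$ roots of unity, it is the quotient of the modular curve $X(M)$ by $SL_2(\Z/M)/\pm I$. Vector bundles on $X_M$ are thus equivariant bundles on $X(M)$. They are also the same as parabolic bundles, that is, bundles on $\mathbb P^1$ with weighted flags in three fibres \cite{Borne}. We put $x=1/j$, and use $z=x^{1/M}$ as coordinate at the cusp.

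Near each of the three points $P$, a bundle $E$ over a field is isomorphic to $\bigoplus_i\mc O(r_iP)$ with $r_i\in\frac1M\Z$. The classes of the $r_i$ in $\Q/\Z$ are its \emph{exponents} at $P$, and the three multisets of exponents form its \emph{type} $\bt$. The type and the degree, which lies in $\frac1M\Z$, are constant in connected families. Let $Z(\bt)$ be the sum of the squares of the multiplicities in the three multisets. The Riemann--Roch theorem reads
$$\chi(E)=\operatorname{rank}E+\deg E-\sum\{r\},$$
summed over all exponents. So if $E,E'$ both have rank $d$, degree zero and type $\bt$, then
\begin{equation}\label{eq:RR}
\chi(\mc Hom(E,E'))=\tfrac12\left(Z(\bt)-d^2\right).
\end{equation}

The fundamental group of $X_M(\C)$ is the quotient $\G_M$ of $\G$ by the normal closure of $-I$ and $T^M$. A representation $\rho$ of $\G_M$ defines an algebraic bundle with connection $(V(\rho),\nabla)$ of degree zero. A weight zero form $F$ is a rational section of $V(\rho)$, and its components are its coordinates in a flat basis at the cusp. The exponents of $V(\rho)$ at $\infty$ are the $r$ for which $\e r$ is an eigenvalue of $\rho(T)$. Those at $1728$ and $0$ similarly record the eigenvalues of $\rho(S)$ and $\rho(ST)$. We speak of the type $\bt$ of $\rho$, and note that $\rho^{(u)}$ has type $u\bt$. A type is \emph{unitary} if it is the type of a unitary representation, possibly reducible.

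Let $G\leq\G_M$ have finite index, with associated curve of genus $g$, and let $W$ be a representation of $G$. The Euler--Poincar\'e formula is
\begin{equation}\label{eq:euler}
\sum_{i=0}^2(-1)^i\dim H^i(G,W)=(2-2g)\dim W-\sum_c\codim W^{G_c},
\end{equation}
where $G_c$ runs over the stabilizers of the cusps and elliptic points, up to conjugacy. For irreducible $\rho$, the spaces $H^0$ and $H^2$ of $\End\rho$ are one-dimensional and come from the scalars, so
$$Z(\bt)=d^2+2-\dim H^1(\G_M,\End\rho).$$
Thus $\rho$ is rigid exactly when this $H^1$ vanishes. We always have $Z(\bt)\geq\lceil d^2/2\rceil+\lceil d^2/3\rceil+d$, and the right side equals $d^2+2$ for $d\leq5$. Hence all irreducible representations of these dimensions are rigid.

A bundle of degree zero is \emph{stable} (respectively \emph{semistable}) if its nonzero proper subbundles have negative (respectively nonpositive) degree. For a connection the same definition is made using only the invariant subbundles. We use the following standard theorems.
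\begin{enumerate}
\item[(A)] Over $\C$, the bundles $V(\rho)$ with $\rho$ unitary are exactly the direct sums of stable bundles of degree zero, and the irreducible unitary $\rho$ give the stable ones \cite{NS,MS}.
\item[(B)] Semistability is an open condition in families. Let $p\nmid M$, and let $K$ be a finite extension of $\Q_p$ containing the $M^{th}$ roots of unity, with ring of integers $\mc O_K$. A semistable bundle over $K$ extends to a bundle over $\mc O_K$ with semistable reduction. See \cite{Langton}, or \cite[sec 5]{Langer} for mixed characteristic. Langton's procedure modifies an extension along maximal destabilizing subbundles, so it respects the group action on $X(M)$.
\item[(C)] Over $\Fb$, with $p\nmid M$, let $\Fr:X_M\to X_M$ be the $\Fb$-linear Frobenius. Pullback by $\Fr$ multiplies types and degrees by $p$. The bundle $\Fr^*E$ has a canonical connection with zero $p$-curvature, whose invariant subbundles are the pullbacks of the subbundles of $E$ \cite[thm 5.1]{Katz70}. A bundle with an action of all differential operators is a pullback by $\Fr^n$ for every $n$ \cite[thm 1.3]{Gieseker}. These descents are canonical and \'etale local, so they apply on $X_M$.
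\end{enumerate}

The next lemma is Katz's rigidity argument \cite[thm 1.1.2]{KatzRLS}, in a form that is valid in characteristic $p$.

\begin{lem}\label{lem:rigid}
Let $(E,\nabla)$ and $(E',\nabla')$ be connections on $X_M$ over an algebraically closed field, of rank $d$, degree zero and the same type $\bt$, with $Z(\bt)=d^2+2$. If the first is stable and the second is semistable, then they are isomorphic.
\end{lem}

\proof Put $W=\mc Hom(E,E')$. By Serre duality and \eqref{eq:RR}, the complex $W\to W\otimes\Omega^1$ has Euler characteristic $\chi(W)+\chi(W^*)=2$. Its $H^0$ is the space of flat sections of $W$, and its $H^2$ is dual to the space of flat sections of $W^*$. So there is a nonzero flat map in one direction or the other. Its image has degree $\geq0$ as a quotient of the source, and the saturation of the image has degree $\leq0$. Both therefore have degree zero, as does the kernel. Stability of $(E,\nabla)$ forces the map to have rank $d$, and then it is an isomorphism because the degrees agree.\qed

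\medskip
Over $\C$ every connection is semistable, and the stable ones are the irreducible ones. Hence a rigid representation is equivalent to every representation of the same type.

\begin{lem}\label{lem:types}
Let $p\nmid M$. A type on $X_M$ is unitary if and only if it is the type of a semistable bundle of degree zero over $\Fb$. If it is also the type of a rigid representation, then every such bundle is stable.
\end{lem}

\proof A unitary type occurs over $\Fb$ by (A) and (B). Conversely, a parabolic bundle over $\Fb$ is a sum of line bundles on $\mathbb P^1$ with three weighted flags, so it lifts to some $\mc O_K$. If it is semistable of degree zero, then so is the generic fibre of the lift. We apply (A) to the direct sum of the stable factors of that fibre over $\overline\Q_p\cong\C$.

A semistable bundle of degree zero that is not stable is an extension of two smaller such bundles. Its type is then the type of a reducible unitary representation, which cannot be equivalent to a rigid one.\qed

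\section{Bounded primes and unitary representations}\label{sec:unitary}

In this section $\rho$ is an irreducible representation of $\G_M$ of type $\bt$, we write $V=V(\rho)$, and $p\nmid M$. Since $z\in q^{1/M}(1+q\Z_{(p)}[[q]])$, a Laurent series is $p$-bounded in $q^{1/M}$ if and only if it is $p$-bounded in $z$. We let $K$ be a finite extension of $\Q_p$, with uniformizer $\varpi$. It is taken large enough to define the finitely many algebraic objects under discussion, including the identification of the fibre of $V$ at $z=0$ with $\C^d$.

The first result does not require rigidity.

\begin{prop}\label{prop:necessary}
If $p\in\mc B(\rho)$, then $p^n\bt$ is unitary for every $n\geq0$.
\end{prop}

\proof Let $L$ be the $d$-dimensional $K(x)$-space of rational sections of $V$. Expansion in the flat basis identifies $L\otimes K((z))$ with $K((z))^d$, and $\nabla$ becomes differentiation. Let $\mc A$ be the discrete valuation ring obtained by localizing $\mc O_K[[z]]$ at the prime $(\varpi)$. It meets $K(x)$ in $\mc A_0=\mc O_K[x]_{(\varpi)}$.

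Let $F\neq0$ be $p$-bounded. As $\rho$ is irreducible, $F$ and its derivatives span $L$, so $L\subset\mc A[1/\varpi]^d$. A basis of $L$ is also a basis of $\mc A[1/\varpi]^d$, and it follows that $\Lambda=L\cap\mc A^d$ is an $\mc A_0$-lattice in $L$. The Taylor map
$$g\longmapsto\sum_{n\geq0}\frac{t^n}{n!}\frac{d^ng}{dx^n}=g\left(z(1+t/x)^{1/M}\right)$$
is a ring homomorphism $\mc O_K[[z]]\to\mc A[[t]]$, and it extends to $\mc A$. Hence $\Lambda$ is stable under every $\frac1{n!}(d/dx)^n$.

The sections of $V$ that lie in $\Lambda$ form a reflexive coherent sheaf $\mc V$ on $X_M$ over $\mc O_K$. It is locally free, since this stack is regular of dimension two. Any differential operator defined over $\mc O_K$ preserves $\mc V$, because it does so on the generic fibre and at the generic point of the special fibre. By (C), the reduction $E$ of $\mc V$ over $\Fb$ is $(\Fr^n)^*E_n$ for a bundle $E_n$ of degree zero and type $p^{-n}\bt$.

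If $E_n$ is not semistable, it has a subbundle of degree at least $1/M$, and then $E$ has one of degree at least $p^n/M$. This is impossible for large $n$. By lemma \ref{lem:types}, $p^{-n}\bt$ is unitary for all large $n$. The proposition follows because $p$ has finite order modulo $M$.\qed

\begin{prop}\label{prop:sufficient}
If $\rho$ is rigid and every $\rho^{(p^n)}$ is unitary, then every vector-valued modular form for $\rho$ is $p$-bounded.
\end{prop}

\proof Let $n$ run modulo the order of $p$ in $(\Z/M)^\times$. By (A), (B) and lemma \ref{lem:types}, $V(\rho^{(p^n)})$ has a model $\mc V_n$ over $\mc O_K$ whose reduction $E_n$ is stable over $\Fb$. Then $h^0(\mc End\,E_n)=1$, so \eqref{eq:RR} and Serre duality give
\begin{equation}\label{eq:vanish}
H^1(\mc End\,E_n)=0,\qquad H^0(\mc End\,E_n\otimes\Omega^1)=0.
\end{equation}
The connection preserves $\mc V_n$. Otherwise, take the least $a>0$ such that $\varpi^a\nabla$ preserves it. The reduction of $\varpi^a\nabla$ would be a nonzero section of $\mc End\,E_n\otimes\Omega^1$.

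On the $p$-adic completion of $X_M$ we may form the Frobenius pullback of the connection $\mc V_n$, as in crystalline theory \cite{BO}. On an \'etale chart one pulls back by a lift of Frobenius defined over $\Z_p$. Two lifts agree modulo $p$, and the resulting pullbacks are identified by the Taylor series of $\nabla$, which converges because $p$ is odd. Call the result $\Fr^*\mc V_n$.

Its reduction is $\Fr^*E_n$ with the canonical connection, which is a semistable connection by (C). By lemma \ref{lem:rigid} it is isomorphic to $E_{n+1}$. By the first equation in \eqref{eq:vanish} this isomorphism lifts to an isomorphism $\Fr^*\mc V_n\cong\mc V_{n+1}$, and by the second the lift respects the connections.

At the cusp we may use the lift $z\mapsto z^p$. So for every $m$, the connection $\mc V_0\otimes\mc O_K[[z]]$ is a pullback under $z\mapsto z^{p^m}$. In a pulled back basis, the flat sections over $K[[z]]$ are power series in $z^{p^m}$. A flat section whose value at $z=0$ is integral is therefore integral modulo $z^{p^m}$ for every $m$, and hence integral. Thus $\mc V_0\otimes\mc O_K[[z]]$ has a flat basis. Any form of weight zero lies in this module after multiplication by powers of $\varpi$ and $z$, so its components are $p$-bounded.\qed

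\medskip
For rigid $\rho$, the type $p^n\bt$ is unitary exactly when $\rho^{(p^n)}$ is. The two propositions, with $M=12N$, therefore prove theorem \ref{thm:criterion}.

\section{Proof of main theorem}\label{sec:main}

We begin with an equidistribution statement. Let $\mc U\subset(\R/\Z)^l$ be closed. For a torsion point $r$, let $\delta_{\mc U}(r)$ be the density of the primes $p$ such that $p^{2k}r\in\mc U$ for all $k\geq1$.

\begin{lem}\label{lem:coset}
Let $r_1,r_2,\dots$ be distinct torsion points with $\delta_{\mc U}(r_n)>\varepsilon>0$. Then infinitely many of them lie in one coset $C$ of a subtorus of positive dimension, with $C\subset\mc U$.
\end{lem}

\proof By Dirichlet's theorem, averages over primes may be replaced by averages over $u\in\widehat\Z^\times$. We will need the following estimate. Let $f\in\Z[u]$ have degree at most $m$, with $f(0)=0$, and suppose no prime divides $Q$ and all coefficients of $f$. Then the average of $\e{f(u)/Q}$ tends to zero as $Q\to\infty$, uniformly in $f$.

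Indeed, for a prime power $Q=\ell^a$, Hua's theorem \cite{Hua} bounds the sum over all $u$ modulo $Q$ by $O_m(Q^{1-1/m})$. The sum over $u=\ell v$ obeys the same bound. This is trivial for $a\leq m$, and otherwise it follows from Hua's theorem because the content of $f(\ell v)$ is not divisible by $\ell^{m+1}$. By the Chinese remainder theorem, the average over units is at most $c_m^{\omega(Q)}Q^{-1/m}$ in absolute value for general $Q$, where $\omega(Q)$ counts prime factors. This proves the estimate.

We identify $\Z^l$ with the group of characters of $(\R/\Z)^l$. After passing to a subsequence, for each $\chi\in\Z^l$ the order of $\chi\cdot r_n$ is either bounded or tends to infinity. The characters of the first kind form a saturated subgroup $L$, which is proper because the $r_n$ are distinct. Its annihilator is a subtorus of positive dimension. Some integer $Q_0\geq1$ kills $\chi\cdot r_n$ for all $\chi\in L$ and all $n$, so we may assume that all $r_n$ lie in one coset $C$ of this subtorus. Put $h=2\phi(Q_0)$. Then $u^{hk}r_n\in C$ for all $u$ and $k$.

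For distinct $k,k'\geq1$, the pair $(u^{hk}r_n,u^{hk'}r_n)$ becomes equidistributed in $C\times C$ as $n\to\infty$. This is Weyl's criterion, since by the estimate the average of
$$\e{u^{hk}\chi\cdot r_n+u^{hk'}\chi'\cdot r_n}$$
tends to zero unless both $\chi$ and $\chi'$ lie in $L$.

Suppose $C\not\subset\mc U$. Choose a continuous real function $g$ on $C$ with mean $1$ that vanishes on $C\cap\mc U$, and let $v$ be its variance. For fixed $J$ put
$$Y_n(u)=\frac1J\sum_{k=1}^Jg(u^{hk}r_n).$$
The average of $(Y_n-1)^2$ tends to $v/J$. But $Y_n$ vanishes on a set of measure at least $\delta_{\mc U}(r_n)$. Hence $\varepsilon\leq v/J$ for every $J$, which is absurd.\qed

\medskip
Now suppose that $\rho(T)$ has the distinct eigenvalues $\e{r_1},\dots,\e{r_l}$, with multiplicities $m_1,\dots,m_l$, and write $r=(r_1,\dots,r_l)$. Let $\mc U(\rho)$ be the set of $r'\in(\R/\Z)^l$ for which there is a homomorphism $\rho':\G\to U(d)$ with
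$$\rho'(S)\sim\rho(S),\qquad\rho'(ST)\sim\rho(ST),\qquad\rho'(T)\sim\bigoplus_i\e{r'_i}I_{m_i},$$
where $\sim$ denotes conjugacy. This set is closed because $U(d)$ is compact. It depends only on the classes of $\rho(S)$ and $\rho(ST)$ and on the $m_i$. Since $p^2\equiv1\pmod 6$ for $p\geq5$, proposition \ref{prop:necessary} gives

\begin{cor}\label{cor:density}
For every irreducible $\rho$ of finite level, $\delta(\rho)\leq\delta_{\mc U(\rho)}(r)$.\qed
\end{cor}

The main step of the proof is to understand what it means for $\mc U(\rho)$ to contain a circle.

\begin{prop}\label{prop:circle}
Let $\rho$ be rigid of finite level. Suppose there is a nonzero $a\in\Z^l$ with $r+sa\in\mc U(\rho)$ for all real $s$. Then $\rho$ is imprimitive and has finite image.
\end{prop}

\proof Taking $s=0$ shows that $\rho$ is unitary, so $V=V(\rho)$ is stable. The determinant of $\rho'(T)$ is fixed by the classes of $\rho'(S)$ and $\rho'(ST)$, so $\sum m_ia_i=0$. In particular the $a_i$ are not all equal. Let $\ba\in\End\C^d$ act by $a_i$ on the $\e{r_i}$-eigenspace of $\rho(T)$.

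\medskip\noindent\emph{Step 1: a pencil of connections.} The residue at the cusp gives an exact sequence
$$H^0(\mc End\,V\otimes\Omega^1(\log\infty))\longrightarrow(\End\rho)^T\longrightarrow H^1(\mc End\,V\otimes\Omega^1).$$
The last space is dual to $H^0(\mc End\,V)=\C$, and the last map is a multiple of the trace. So there is a section $\Phi$ of $\mc End\,V\otimes\Omega^1(\log\infty)$ equal to $(\ba+O(z))\,dx/x$ at the cusp.

Take $0\leq r_i<1$, and fix an isomorphism $V\cong\bigoplus\mc O(r_i\infty)^{m_i}$ near the cusp. In the resulting basis of rational sections, write
$$\nabla=d+A\frac{dx}x,\qquad\Phi=H\frac{dx}x,$$
where $A,H$ are matrices over $\C(x)$ with blocks $A_{ij},H_{ij}$. Local generators of $V$ are obtained by multiplying the $i^{th}$ group of basis vectors by $x^{-r_i}$. So the regularity of $\nabla$ and the condition on $\Phi$ say that
\begin{equation}\label{eq:orders}
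\ord_x(A_{ij}-\delta_{ij}r_i)>r_j-r_i,\qquad\ord_x(H_{ij}-\delta_{ij}a_i)>r_j-r_i.
\end{equation}
All these data are defined over a finitely generated ring $R\subset\C$ containing $1/M$. By (B) and lemma \ref{lem:types}, we may assume that the reduction of $V$ at every maximal ideal of $R$ is geometrically stable.

\medskip\noindent\emph{Step 2: its $p$-curvature.} Let $\mathfrak m$ be a maximal ideal of $R$ of residue characteristic $p\equiv1\pmod M$, with $p>d$. Let $E$ be the reduction of $V$ over $\Fb$. We claim that $\nabla+c\Phi$ has zero $p$-curvature for every $c\in\mathbb F_p$.

Choose $s\in\Z_{(p)}$ with
$$s\equiv c\pmod p,\qquad|s|<\frac1{2dM\max|a_i|}.$$
Let $M'$ be prime to $p$ and divisible by $M$ and by the denominator of $s$. Let $E_s$ be the bundle on $X_{M'}$ that equals $E$ away from the cusp and $\bigoplus\mc O((r_i+sa_i)\infty)^{m_i}$ near it. It has degree zero, and its type $\bt_s$ has the same multiplicities as the type of $\rho$.

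The inequalities \eqref{eq:orders} hold with a margin of at least $1/M$, so $\nabla+c\Phi$ is a regular connection on $E_s$. The nonzero proper subbundles of $E$ have degree at most $-1/M$. On passing to $E_s$ their degrees change by at most $d|s|\max|a_i|$, so $E_s$ is stable.

Choose $s'\in\frac1{M'}\Z$ with $ps'\equiv s\pmod\Z$. The type $\bt_{s'}$, whose exponents at the cusp are the $r_i+s'a_i$, is unitary by hypothesis. By lemma \ref{lem:types} it is the type of a semistable bundle $E'$ of degree zero over $\Fb$. Since $p\equiv1\pmod M$, the semistable connection $\Fr^*E'$ has type $p\bt_{s'}=\bt_s$. By lemma \ref{lem:rigid} it is isomorphic to $(E_s,\nabla+c\Phi)$, and the claim follows.

Put $\vartheta=x\,d/dx$, and now let $c$ be an indeterminate. The $p$-curvature
$$\psi(c)=(\vartheta+A+cH)^p-(\vartheta+A+cH)$$
is a matrix polynomial in $c$ of degree at most $p$, and the coefficient of $c^p$ is $H^p$. It vanishes on $\mathbb F_p$, so $\psi(c)=(c^p-c)H^p$. As $\psi(c)$ commutes with $\vartheta+A+cH$, we obtain
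\begin{equation}\label{eq:flat}
[\vartheta+A,H^p]\equiv0\pmod{\mathfrak m}.
\end{equation}

\medskip\noindent\emph{Step 3: imprimitivity.} Let $\lambda_1,\dots,\lambda_n$ be the distinct eigenvalues of $H$ in a finite extension of $\C(x)$, and let $\pi_1,\dots,\pi_n$ be the projectors onto its generalized eigenspaces. After enlarging $R$, we may choose a finitely generated domain $R'$, \'etale over $R[x]$, containing the $\lambda_i$, the inverses of their differences, and the entries of $A$, $H$ and the $\pi_i$. Modulo $p$ we have $H^p=\sum\lambda_i^p\pi_i$, and so
$$\pi_i\equiv\prod_{j\neq i}\frac{H^p-\lambda_j^p}{(\lambda_i-\lambda_j)^p}.$$
Since $\vartheta$ kills $p^{th}$ powers, \eqref{eq:flat} shows that $[\vartheta+A,\pi_i]$ vanishes modulo $\mathfrak mR'$ for every $\mathfrak m$ as in step 2. For any nonzero $b\in R'$, the ring $R'[1/b]$ has maximal ideals of every sufficiently large residue characteristic. Hence $[\vartheta+A,\pi_i]=0$ in characteristic zero, that is, the $\pi_i$ are flat.

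On $\mathbb H$ write $\Phi=\varphi(\tau)\,dq/q$. Then $\varphi$ is a holomorphic modular form of weight two for $\End\rho$, with constant term $\ba$. We have shown that its generalized eigenspaces are constant on a small disc. By analytic continuation there is a decomposition
$$\C^d=W_1\oplus\dots\oplus W_n$$
such that $\varphi(\tau)$ preserves $W_i$ and has a single eigenvalue $f_i(\tau)$ on it, where the $f_i$ are distinct holomorphic functions. By the transformation law of $\varphi$, the group $\rho(\G)$ permutes the $W_i$, and $f_i$ is a holomorphic modular form of weight two for the stabilizer of $W_i$. Since $\ba$ has at least two eigenvalues, $n\geq2$. So $\rho$ is imprimitive.

\medskip\noindent\emph{Step 4: finiteness.} Fix $i\neq j$. Let $G\leq\G_M$ be the subgroup that stabilizes both $W_i$ and $W_j$, and put $W=\Hom(W_i,W_j)$. The representation induced from $W$ is a direct summand of the trace zero part of $\End\rho$, which has no cohomology by rigidity. Shapiro's lemma and \eqref{eq:euler} give
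\begin{equation}\label{eq:genus}
(2-2g)\dim W=\sum_c\codim W^{G_c}.
\end{equation}
The differential $(f_i-f_j)\,dq/q$ on the curve of $G$ is nonzero. Its poles are simple and lie at cusps.

We claim that $W^{G_c}=0$ at each pole $c$. After translating the pair $(i,j)$, we may assume that $c=\infty$. Then $G_c$ is generated by $T^h$, where $h$ is the length of the $T$-orbit of $(i,j)$. If $\xi\in W^{G_c}$, the sum
$$\sum_{m=0}^{h-1}\rho(T)^m\xi\rho(T)^{-m}$$
commutes with $\rho(T)$, and hence with $\ba$. Its terms lie in different blocks and $\ba$ is block diagonal, so $\xi$ commutes with $\ba$. But $\ba$ acts on $W_i$ and $W_j$ by the distinct scalars $f_i(\infty)$ and $f_j(\infty)$. Hence $\xi=0$.

If $g=0$ there are at least two poles. Then \eqref{eq:genus} shows that there are exactly two, and that all other $G_c$ act trivially on $W$. If $g\geq1$, it shows that $g=1$ and that all $G_c$ act trivially. So $G$ acts on $W$ through the fundamental group of $\C^\times$ or of a torus. The commutator subgroup of $G$ thus acts trivially on $W_i^*\otimes W_j$, and so by scalars on $W_i$.

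As $i$ was arbitrary, $\rho(\G)$ has a solvable subgroup of finite index. Its closure is compact, so the identity component $\mc T$ of the closure is a torus. Put $G_0=\rho^{-1}(\mc T)\leq\G_M$. The restriction of $\rho$ to $G_0$ is an element of the compact abelian Lie group $\Hom(G_0,\mc T)^{\G_M}$, whose Lie algebra is
$$\Hom(G_0,\operatorname{Lie}\mc T)^{\G_M}=H^1(\G_M,\operatorname{Lie}\mc T).$$
This vanishes, because $\operatorname{Lie}\mc T\otimes\C$ is a direct summand of the unitary representation $\End\rho$. Hence $\rho|_{G_0}$ has finite order, and $\rho$ has finite image.\qed

\medskip
We can now prove theorem \ref{thm:main}. Suppose there are infinitely many inequivalent rigid $\rho$ of dimension $d$ and finite level with $\delta(\rho)>\varepsilon$, none of which is imprimitive with finite image. We may assume that they share the classes of $\rho(S)$ and $\rho(ST)$ and the multiplicities $m_i$, and hence the set $\mc U=\mc U(\rho)$. Their points $r$ are distinct by rigidity, and $\delta_{\mc U}(r)>\varepsilon$ by corollary \ref{cor:density}. By lemma \ref{lem:coset}, one of these points lies on a circle $r+\R a$ contained in $\mc U$. This contradicts proposition \ref{prop:circle}.\qed

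\section{Three-dimensional vector-valued modular forms}\label{sec:3d}

In this section we prove theorem \ref{thm:three}. Let $\rho:\G\to GL_3(\C)$ be irreducible of level $N$, with $\rho(T)=\operatorname{diag}(\e{r_1},\e{r_2},\e{r_3})$ and $0\leq r_i<1$. We recall from \cite[secs 2, 3]{Marks} that the $r_i$ are distinct, and that the forms for $\rho$ are a free module of rank three over $\C[E_4,E_6]$. It has a basis $F_0,DF_0,D^2F_0$, where $D$ is the modular derivative and $F_0$ has integral weight $k_0=4(r_1+r_2+r_3)-2$. Put
$$\alpha=r_1-r_2,\qquad\beta=r_1-r_3,\qquad\kappa=\alpha+\beta-\tfrac12,\qquad a=\tfrac13(\kappa+1).$$
By \cite{FMhyp,FM3}, the first component of $F_0$ is a constant multiple of $\eta^{2k_0}x^ah(x)$, where
\begin{equation}\label{eq:hyp}
h(x)={}_3F_2\left(a,a+\tfrac13,a+\tfrac23;\alpha+1,\beta+1;1728x\right).
\end{equation}
The coefficient of $x^n$ in $h$ is
$$c(n)=\frac{64^n(\kappa+1)_{3n}}{n!\,(\alpha+1)_n(\beta+1)_n}.$$
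The monodromy of \eqref{eq:hyp} is a twist of $\rho$ and so is irreducible, which gives $\kappa\notin\Z$ by \cite[prop 2.7]{BH}.

Let $\mc U\subset(\R/\Z)^2$ be the complement of the open set of points $(X,Y)$ satisfying
\begin{equation}\label{eq:bad}
X+Y+\tfrac12\neq0,\qquad3\max(\{X\},\{Y\})>2+\{X+Y+\tfrac12\}.
\end{equation}

\begin{prop}\label{prop:component}
Let $p>48N$. If some nonzero form for $\rho$ has $p$-bounded first component, then $-p^k(\alpha,\beta)\in\mc U$ for all $k\geq0$.
\end{prop}

\proof Let $u$ be an inverse of $p$ modulo $2N$. For $t\in\{\alpha,\beta,\kappa\}$ and $k\geq1$, put
$$t_k=\{-u^kt\}+t/p^k.$$
The first term lies in $[\frac1{2N},1-\frac1{2N}]$, and the second has absolute value less than $3/p$. So $p^kt_k$ is the least nonnegative residue of $t$ modulo $p^k$. The number of factors of $(t+1)_n$ divisible by $p^k$ is therefore $\lfloor n/p^k+t_k\rfloor$, and
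$$\nu_p(c(n))=\sum_{k\geq1}L_k(\{n/p^k\}),\qquad L_k(\xi)=\lfloor3\xi+\kappa_k\rfloor-\lfloor\xi+\alpha_k\rfloor-\lfloor\xi+\beta_k\rfloor.$$
We have $L_k\geq-2$, and $L_k(\xi)=0$ for $0\leq\xi<1/p$. Thus $\nu_p(c(n))\geq-2(1+\log_pn)$, and $h$ converges on the open $p$-adic unit disc.

Let $F\neq0$ have $p$-bounded first component. Since $\rho$ is irreducible, the components of $F$ are linearly independent, so $F,DF,D^2F$ are independent over $\C[E_4,E_6]$. Hence $gF_0$ is a combination of them over this ring, for some nonzero modular form $g$. It follows that $gh$ is a $p$-bounded series in $x$. The Gauss norms on discs of radius less than $1$ are multiplicative, and those of $g$ are bounded below as the radius tends to $1$. So $h$ is $p$-bounded.

Suppose the conclusion fails. By periodicity there is a point $(X,Y)$ satisfying \eqref{eq:bad} that equals $-u^k(\alpha,\beta)$ for infinitely many $k\geq1$. By symmetry we may assume $\{X\}\geq\{Y\}$. Put $Z=\{X+Y+\frac12\}$, which is $\{-u^k\kappa\}$ for these $k$. The open interval
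$$\left(1-\{X\},\ \tfrac13(1-Z)\right)$$
has length at least $1/(6N)>8/p$, so it contains $[\frac{b-3}p,\frac{b+4}p]$ for some integer $0<b<p$. For these $k$ we then have $L_k\leq-1$ on $[\frac bp,\frac{b+1}p)$.

Take any $m$ of these $k$, and let $n$ be the sum of the corresponding numbers $bp^{k-1}$. Each chosen $k$ contributes at most $-1$ to $\nu_p(c(n))$. Every other $k$ has $\{n/p^k\}<1/p$ and contributes zero. So $\nu_p(c(n))\leq-m$. As $m$ is arbitrary, this contradicts the boundedness of $h$.\qed

\begin{lem}\label{lem:lines}
A coset of a one-dimensional subtorus contained in $\mc U$ is one of
$$X=\tfrac12,\qquad Y=\tfrac12,\qquad X-Y=\tfrac12,\qquad X+Y=\tfrac12.$$
\end{lem}

\proof Let the coset have primitive direction $(m,n)\in\Z^2$. If $m\neq0$, it crosses $X=0$ at $|m|$ distinct points. Near a crossing with $Y\neq\frac12$, the function $\{X+Y+\frac12\}$ stays away from $0$ and $1$, while $\{X\}$ tends to $1$ on one side. Such points satisfy \eqref{eq:bad}. Hence $|m|=1$ and the coset passes through $(0,\frac12)$. Likewise, if $n\neq0$ then $|n|=1$ and the coset passes through $(\frac12,0)$.\qed

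\medskip
Suppose now that two eigenvalues of $\rho(T)$ are negatives of each other. Since $k_0$ is an integer, $\det\rho(T)$ is a fourth root of unity. Every such triple of distinct eigenvalues occurs for an irreducible representation induced from a character of $\G_0(2)$, by \cite[sec 5]{Marks} and \cite[sec 2]{FM3}. The eigenvalues determine an irreducible three-dimensional representation \cite{TW}, so $\rho$ is then of this form.

For the representations in theorem \ref{thm:three}, the point $-(\alpha,\beta)$ therefore lies on none of the first three circles in lemma \ref{lem:lines}. It does not lie on the fourth, because $\kappa\notin\Z$. By lemma \ref{lem:coset}, only finitely many of these points have $\delta_{\mc U}>\varepsilon/3$. Each point arises from finitely many equivalence classes, because $\det\rho(T)^4=1$. For all other $\rho$, proposition \ref{prop:component} shows that the first component of a nonzero form can be $p$-bounded only for $p$ in a fixed set of density at most $\varepsilon/3$. The same applies to the other two components, and theorem \ref{thm:three} is proved.\qed

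\section{Infinite image representations}\label{sec:examples}

In this final section we give examples showing that the hypotheses of theorem \ref{thm:main} are needed.

Let $t$ be a rational number with denominator $n\geq7$, and write $\|t\|$ for its distance to the nearest integer. There is an irreducible two-dimensional representation $\sigma_t$ of $PSL_2(\Z)$ such that the eigenvalues of $\sigma_t(T)$ have ratio $\e t$. When scaled to have determinant one, the images of $S,ST,T$ have traces $0,\pm1,\pm2\cos\pi t$, so the commutator of the generators has trace $4\cos^2\pi t-1$. By the classical description of triangle groups, $\sigma_t$ is unitary exactly when this is less than $2$, that is, when $\|t\|>1/6$.

One Galois conjugate of $\sigma_t$ has the Fuchsian $(2,3,n)$ triangle group as its projective image. So $\sigma_t$ has Zariski dense image in $PGL_2(\C)$, and $\Sym^m\sigma_t$ is irreducible with infinite image for all $m\geq1$. Theorem \ref{thm:criterion} gives

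\begin{cor}\label{cor:sym}
Let $1\leq m\leq4$ and $p\nmid6n$. Then $p\in\mc B(\Sym^m\sigma_t)$ if and only if $\|p^kt\|>1/6$ for all $k\geq0$.\qed
\end{cor}

For $t=5/24$ the bounded primes $p\geq5$ are those with $p\not\equiv\pm5\pmod{24}$, and they have density $3/4$. The two representations of level seven and infinite image noted in \cite[sec 5]{Marks}, with exponents $\{0,\frac17,\frac67\}$ and $\{0,\frac37,\frac47\}$, are twists of $\Sym^2\sigma_{1/7}$ and $\Sym^2\sigma_{3/7}$. Among the primes $p\nmid42$, the first is bounded at none, and the second exactly at those with $p\equiv\pm1\pmod7$.

\begin{prop}\label{prop:sharp}
In each of the dimensions $2,3,4,5$ there are infinitely many inequivalent irreducible $\rho$ of finite level and infinite image with $\delta(\rho)>0$. In dimension six there are infinitely many with $\delta(\rho)\geq3/4$.
\end{prop}

\proof For the first statement, apply corollary \ref{cor:sym} with $\|t\|>1/6$ and $p\equiv1\pmod n$. For the second, let $\mu$ run through the irreducible representations induced from characters of finite order of $\G_0(2)$, and put $\rho=\sigma_{5/24}\otimes\mu$. The finite index subgroup $\ker\mu$ acts irreducibly in $\sigma_{5/24}$, with infinite image. So $\rho$ is irreducible with infinite image. The levels of these $\rho$ are unbounded. By theorem \ref{thm:criterion}, $\mc B(\mu)$ contains all but finitely many primes. A tensor product of $p$-bounded forms is $p$-bounded, so $\delta(\rho)\geq\delta(\sigma_{5/24})=3/4$.\qed

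\medskip
These six-dimensional examples are imprimitive. It may be that in every dimension only finitely many \emph{primitive} representations of finite level have $\delta(\rho)>\varepsilon$. We have not proved this without rigidity, since the type then no longer determines the representation. The method does give the following restriction in every dimension.

\begin{prop}
Let $d\geq2$ and $\varepsilon>0$. There is a constant $P$ such that, for every irreducible $\rho$ of dimension $d$ and finite level with $\delta(\rho)>\varepsilon$, the order of $\rho(T)$ in $PGL_d(\C)$ has a prime factor less than $P$.
\end{prop}

\proof In a representation of $PSL_2(\Z)$ in which $T$ is scalar, the relations $S^2=(ST)^3=1$ force $S$ to be scalar. In particular the order in question exceeds $1$.

Suppose there is a sequence of such $\rho$ for which its least prime factor tends to infinity. As in section \ref{sec:main}, we may assume that they share the classes of $\rho(S)$ and $\rho(ST)$ and the multiplicities $m_i$, and that their points $r$ lie in one coset $C\subset\mc U(\rho)$. Let $\chi\in\Z^l$ have coordinate sum zero and be constant on $C$. The order of its value on $C$ divides the projective order of every $\rho(T)$ in the sequence, so that value is zero. By duality, $C$ contains a point with all coordinates equal. Hence there is a $\rho'$ with $\rho'(T)$ scalar and $\rho'(S)\sim\rho(S)$. Then $\rho(S)$ is scalar, which contradicts irreducibility.\qed

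\end{document}
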